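# Property (M) and Fenchel–Orlicz spaces: a sharp renorming theorem and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Androulakis, Cazacu and Kalton proved that a Fenchel–Orlicz space on $\mathbb R^n$ can be renormed to have property (M). We extend this to arbitrary sequences of Young functions on finite-dimensional spaces, with the optimal constant 2. We also prove the converse: every separable space with (M) that does not contain $\ell_1$ embeds in such a space, almost isometrically for the new norm. The dimensions cannot be kept bounded. Finally, we determine which twisted sums of an Orlicz space with itself are Fenchel–Orlicz spaces in their natural coordinates.

## 1. Introduction

All spaces are real. A Banach space has *property (M)* if
$$\limsup\|u+x_n\|=\limsup\|v+x_n\|$$
whenever $\|u\|=\|v\|$ and $(x_n)$ is weakly null. Property (M\*) is the same condition for weak\*-null sequences in the dual.

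A *Young function* on a finite-dimensional space $E$ is an even convex function $\Phi:E\to[0,\infty]$, finite near $0$, such that $\Phi(0)=0$ and $\Phi(tx)\to\infty$ as $t\to\infty$ for $x\ne0$. Given Young functions $\Phi_k$ on finite-dimensional spaces $E_k$, put
$$\rho(x)=\sum_k\Phi_k(x_k),\qquad \|x\|_\Phi=\inf\{t>0:\rho(x/t)\le1\}.$$
The *Fenchel–Orlicz sum* $h_{(\Phi_k)}$ is the completion of the finitely supported sequences in this norm. If $E_k=\mathbb R^n$ and $\Phi_k=\Phi$ is finite, it is the Fenchel–Orlicz space $h_\Phi$.

Call a seminorm $N$ on $\mathbb R\oplus E$ *admissible* if $N(-r,x)=N(r,x)$ and $N(1,0)=1$. Given admissible norms $N_k$ on $\mathbb R\oplus E_k$ and a finitely supported sequence $x$, put
$$r_0=0,\qquad r_k=N_k(r_{k-1},x_k),\qquad \|x\|_\Lambda=\lim r_k. \tag{1}$$
The completion $\Lambda(N_k)$ will be called a *$\Lambda$-space*. This construction comes from [K1] and [ACK].

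### Previous results

Kalton [K1] proved that scalar modular sequence spaces, the case $\dim E_k=1$, can be renormed to have (M). Androulakis, Cazacu and Kalton [ACK, Theorem 4.2] proved this for a single finite Young function on $\mathbb R^n$ vanishing only at $0$, without a bound on the distortion. They also showed that the Kalton–Peck twisted sums of Orlicz spaces with nontrivial type are Fenchel–Orlicz spaces, and asked which other quasi-linear maps have this property. Corrêa [C] obtained the corresponding representation for Rochberg spaces of Orlicz scales.

In the converse direction, Kalton and Werner [KW] treated separable spaces without $\ell_1$ that have the special form $(m_p)$ of (M), namely $\limsup\|u+x_n\|^p=\|u\|^p+\limsup\|x_n\|^p$. These embed almost isometrically in $\ell_p$-sums of finite-dimensional spaces, or in $c_0$ when $p=\infty$. For general (M), a theorem of Cowell and Kalton [CK] gives almost isometric embeddings in spaces with a shrinking 1-unconditional basis. It does not provide a superspace with (M).

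Werner [W, Section 3] records that in 1998 Kalton suggested extending the Kalton–Werner theorem to property (M), by embedding into Fenchel–Orlicz spaces. He adds that, to his knowledge, no proof was ever written down. I know of no later proof. Theorems B and C carry out Kalton's suggestion.

### New results

**Theorem A.** *Every Fenchel–Orlicz sum has a $\Lambda$-space norm, and hence a norm with (M), satisfying*
$$\|x\|_\Phi\le\|x\|_\Lambda\le2\|x\|_\Phi.$$
*Every $\Lambda$-space arises in this way. The constant is optimal: there is a finite nondegenerate Orlicz function $\phi$ such that $h_\phi$ has Banach–Mazur distance at least $2$ from every space with (M).*

Let $U$ be the $\Lambda$-space determined by $E_k=\mathbb R^{(k+1)\times k}$ and
$$N^U_k(r,y)=\max_{0\le i\le k,\ 1\le j\le k}\Big(\frac ik|r|+|y_{ij}|\Big).$$
It has (M) and a 1-unconditional basis. The following is the main result.

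**Theorem B.** *For a separable Banach space $X$ not containing $\ell_1$, the following are equivalent.*

1. *$X$ has (M).*
2. *For every $\varepsilon>0$, $X$ $(1+\varepsilon)$-embeds in a $\Lambda$-space whose natural decomposition is shrinking and which is isomorphic to a quotient of a finite power of $X$.*
3. *For every $\varepsilon>0$, $X$ $(1+\varepsilon)$-embeds in a separable space $Z$ such that $\mathcal K(Z)$ is an M-ideal in $\mathcal L(Z)$.*
4. *For every $\varepsilon>0$, $X$ $(1+\varepsilon)$-embeds in $U$.*

No approximation property is assumed. The isomorphic picture is as follows.

**Theorem C.** *Let $X$ be a separable Banach space.*

1. *If $X$ does not contain $\ell_1$, then $X$ has an equivalent norm with (M) if and only if it embeds in a Fenchel–Orlicz sum. If such an $X$ is reflexive, superreflexive or of type $p$, the sum can be chosen with the same property.*
2. *The reflexive space $(\sum_d\ell_\infty^d)_{\ell_2}$ has (M), but embeds in no Fenchel–Orlicz sum with $\sup_k\dim E_k<\infty$.*
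3. *$X$ is isomorphic to a complemented subspace of a Fenchel–Orlicz sum not containing $\ell_1$ if and only if $X$ has the approximation property and can be renormed so that $\mathcal K(X)$ is an M-ideal in $\mathcal L(X)$.*
4. *If $X$ is reflexive and has (M), it has an equivalent norm that is stable in the sense of Krivine and Maurey.*

Thus, among separable spaces without $\ell_1$, Theorem A and passage to subspaces produce every space that can be renormed to have (M). By part 2, the renorming theorems of [K1] and [ACK] do not.

Theorem D in Section 6 answers the question of [ACK] on quasi-linear maps.

## 2. Preliminaries

Besides textbook facts (see [LT]), we use the following results for separable $X$. Numbering in [ACK] and [KW] follows the arXiv versions.

* **(F1)** If $X$ has (M) and does not contain $\ell_1$, then $X^*$ is separable and $X$ has (M\*) [KW, Lemma 3.5 and Theorem 3.6].
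* **(F2)** $\mathcal K(X)$ is an M-ideal in $\mathcal L(X)$ if and only if $X$ has (M), does not contain $\ell_1$, and has the metric compact approximation property [KW]. In that case there are compact operators $S_n$ with $S_n\to I$ and $S_n^*\to I$ strongly [K1, Theorem 2.4].

By convexity, (M) implies
$$\limsup\|u+x_n\|\le\limsup\|v+x_n\|\qquad(\|u\|\le\|v\|,\ x_n\to0\text{ weakly}). \tag{2}$$

An admissible seminorm $N$ is convex and even in each variable. Consequently, for $r\ge0$:

* $N(r,x)\ge\max\{r,N(0,x)\}$;
* $N(r,x)$ is nondecreasing and 1-Lipschitz in $r$, so $N(r,x)-r$ is nonincreasing in $r$;
* $N(\lambda r,x)\le\lambda N(r,x)$ for $\lambda\ge1$, and the reverse inequality holds for $0\le\lambda\le1$.

Induction gives the following perturbation rule. Suppose $t_0=0$, $0\le\delta_k<1$, and $|t_k-N_k(t_{k-1},x_k)|\le\delta_kN_k(t_{k-1},x_k)$ for all $k$. Then, with $r_n$ as in (1),
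$$r_n\prod_{k\le n}(1-\delta_k)\le t_n\le r_n\prod_{k\le n}(1+\delta_k). \tag{3}$$

**Lemma 1.** *The space $\Lambda(N_k)$ has (M), and its natural decomposition is 1-unconditional. The norm of a finitely supported functional is computed by (1) from the dual norms $N_k^*$.*

*Proof.* Unconditionality is clear. Property (M) is the gliding hump argument of [K1]. If $u,v$ have equal norm and are supported in $[1,n]$, and $w$ is supported after $n$, then (1) gives $\|u+w\|=\|v+w\|$. The first $n$ coordinates of a weakly null sequence tend to $0$ in norm. Approximation now gives (M).

The dual of an admissible norm is admissible. For a functional $g$ on any normed space,
$$\sup\{g(u)+f(x):N(\|u\|,x)\le1\}=N^*(\|g\|,f).$$
The last assertion follows by induction. ∎

## 3. Proof of Theorem A

### The renorming

Define
$$N_k(r,x)=\inf_{s>|r|}s\big(1+\Phi_k(x/s)\big). \tag{4}$$
The function $s\Phi_k(x/s)$ is sublinear in $(s,x)$ and nonincreasing in $s>0$. Hence $N_k$ is an admissible seminorm. Let $x$ be supported in $[1,n]$, and define $r_k$ by (1).

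Suppose $R>r_n$, and put $s_{n+1}=R$. Using (4) backwards, choose $s_k>r_{k-1}$ such that
$$s_k\big(1+\Phi_k(x_k/s_k)\big)<s_{k+1}\qquad(k=n,\dots,1).$$
Then $R\Phi_k(x_k/R)\le s_k\Phi_k(x_k/s_k)\le s_{k+1}-s_k$. Summing gives $\rho(x/R)\le1$. Thus $\|x\|_\Phi\le r_n$. In particular, each $N_k$ is a norm.

Conversely, suppose $\rho(x/t)\le1$, and put $s_k=t\big(1+\sum_{j<k}\Phi_j(x_j/t)\big)$. If $r_{k-1}\le s_k$, then
$$r_k\le N_k(s_k,x_k)\le s_k+t\Phi_k(x_k/t)=s_{k+1}.$$
So $r_n\le s_{n+1}\le2t$, which proves the upper estimate.

Finally, if $N_k$ is any admissible norm, then $\Phi_k=N_k(1,\cdot)-1$ is a finite Young function, and (4) returns $N_k$.

### Optimality

Put $a_n=1/n!$. Define $\phi$ by $\phi(0)=0$, $\phi'=a_n$ on $(a_{n+1},a_n)$, and $\phi'=1$ on $(1,\infty)$. Then $\phi(ta_n)/a_n^2$ tends to $t$ if $0<t\le1$, and to $\infty$ if $t>1$.

Let $w_{n,c}$ have its first $\lfloor c/a_n^2\rfloor$ coordinates equal to $a_n$ and the others zero. It follows that
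$$\rho(w_{n,c})\to c,\qquad\|w_{n,c}\|_\phi\to\max\{1,c\}\qquad(n\to\infty). \tag{5}$$
The unit vectors are weakly null, since $\phi(t)/t\to0$ as $t\to0$.

Let $|\cdot|$ be a norm with (M) such that $\|\cdot\|_\phi\le|\cdot|\le D\|\cdot\|_\phi$. Put
$$\vartheta=\sup\{\limsup|v+x_i|:\ |v|\le1,\ |x_i|\le1,\ x_i\to0\text{ weakly}\}.$$
We show that $2\le\vartheta\le D$.

Given $0<\eta<1$, (5) provides a finitely supported $u$ with $\rho(u)\le\eta$ and $\|u\|_\phi\ge1-\eta$. Take $v$ and $(x_i)$ as in the definition of $\vartheta$. Deleting the coordinates of $x_i$ on the support of $u$ shows that $\limsup\|u+x_i\|_\phi\le1+\eta$. By (2),
$$\limsup|v+x_i|\le\eta+\limsup|u+x_i|\le\eta+D(1+\eta).$$
Hence $\vartheta\le D$.

Now fix $\vartheta'>\vartheta$ and $n$. We claim that $w_{n,2^j}$ has rearrangements, supported arbitrarily far out, whose $|\cdot|$-norm is at most $D\|w_{n,1}\|_\phi(\vartheta')^j$. This is clear for $j=0$. If it holds for $j$, take successive such rearrangements $v,x_1,x_2,\dots$. The sequence $(x_i)$ is weakly null, so $v+x_i$ works for $j+1$ when $i$ is large.

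Letting $n\to\infty$ and using (5) gives $2^j\le D(\vartheta')^j$ for all $j$. Hence $\vartheta\ge2$. ∎

## 4. Proof of Theorem B

The main implication is (1)⇒(2). We approximate the norm of $X$ by an increasing sequence of finite-rank seminorms, and show that their moving averages obey a recursion of the form (1), up to a small total error. Averaging over many cut points is in the spirit of the skipped blocking arguments of [KW]. The new ingredient is formula (11).

Assume $X\ne0$ has (M). By (F1) it has (M\*). Fix a unit vector $e^*\in X^*$, and define an admissible norm on $\mathbb R\oplus X^*$ by
$$L(a,f)=\max\{\|f+ae^*\|,\|f-ae^*\|\}.$$
Applying (M\*) to subsequences gives
$$\|g_n+f_n\|-L(\|g_n\|,f_n)\to0 \tag{6}$$
whenever $(g_n)$ converges in norm and $(f_n)$ is weak\*-null.

**Lemma 2.** *Let $\delta>0$.*

*(a) For every finite-dimensional $G\subset X^*$ there is a finite-dimensional $F\subset X$ such that*
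$$\big|\|g+f\|-L(\|g\|,f)\big|\le\delta L(\|g\|,f)\qquad(g\in G,\ f\in F^\perp).$$

*(b) For every finite-dimensional $F\subset X$ there is a finite-dimensional $G\subset X^*$ such that every $h\in B_{X^*}$ can be written as $h=g+f$, with $g\in G$, $f\in F^\perp$ and $L(\|g\|,f)\le1+\delta$.*

*Proof.* (a) Suppose not. Take increasing finite-dimensional spaces $F_n$ with dense union, and counterexamples $g_n\in G$, $f_n\in F_n^\perp$ normalized by $L(\|g_n\|,f_n)=1$. Then $(f_n)$ is weak\*-null and $(g_n)$ has a convergent subsequence. This contradicts (6).

(b) Let $P$ be a bounded projection of $X$ onto $F$. Fix $h_0\in B_{X^*}$. Each $h\in B_{X^*}$ is the sum of
$$g=h_0+P^*(h-h_0)\quad\text{and}\quad f=(I-P^*)(h-h_0)\in F^\perp.$$
As $h\to h_0$ weak\*, we have $g\to h_0$ in norm and $f\to0$ weak\*. Since $B_{X^*}$ is weak\*-metrizable, (6) shows that $L(\|g\|,f)\le1+\delta$ on a relative weak\* neighbourhood of $h_0$. Finitely many such neighbourhoods cover $B_{X^*}$. Let $G$ be spanned by their centres and the range of $P^*$. ∎

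### Step 1. Finite-rank seminorms

Fix an integer $m\ge3$ and numbers $\delta_k>0$ with $\sum_{k\ge1}\delta_k\le1/(2m)$. Choose increasing sequences of finite-dimensional spaces $F_k\subset X$ and $G_k\subset X^*$ such that:

* $F_k=\{0\}$ and $G_k=\{0\}$ for $0\le k\le m$;
* Lemma 2(a) holds for $(G_{k-1},F_k,\delta_k)$, and Lemma 2(b) holds for $(F_k,G_k,\delta_k)$;
* $\bigcup F_k$ is dense and $\bigcup G_k$ is 1-norming.

For $k\le m$ the second condition is automatic, since $L(0,f)=\|f\|$. For $k>m$ choose first $F_k$ and then $G_k$. The conclusions of Lemma 2 survive enlargement of the chosen space, so the third condition can also be met.

Put
$$p_k(x)=\max_{g\in B_{G_k}}g(x),\qquad q_k(x)=\frac1m\sum_{l=k}^{k+m-1}p_l(x).$$
Both sequences increase to $\|x\|$, and $q_1=0$.

Let $W_k=F_k^\perp\cap G_{k+m}$ and $E_k=W_k^*$. Define $T_k:X\to E_k$ by $(T_kx)(f)=f(x)$. For $k\le l\le k+m$, define an admissible seminorm on $\mathbb R\oplus E_k$ by
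$$H_{k,l}(r,z)=\max\{ar+z(f):\ f\in F_k^\perp\cap G_l,\ L(a,f)\le1\}. \tag{7}$$
These increase with $l$. The last one, $H_k:=H_{k,k+m}$, is the norm dual to $L|_{\mathbb R\oplus W_k}$.

For $\|x\|\le1$ we claim that
$$H_{k,l}(p_{k-1}(x),T_kx)\le p_l(x)+\delta_k, \tag{8}$$
$$H_{k,l}(p_k(x),T_kx)\ge p_l(x)-\delta_k. \tag{9}$$

For (8), take $g\in B_{G_{k-1}}$ with $g(x)=p_{k-1}(x)$. If $(a,f)$ is as in (7), then $ag+f\in G_l$, and $\|ag+f\|\le1+\delta_k$ by Lemma 2(a). Hence $ap_{k-1}(x)+f(x)\le(1+\delta_k)p_l(x)$.

For (9), take $h\in B_{G_l}$ with $h(x)=p_l(x)$. Write $h=g+f$ as in Lemma 2(b), with $g\in G_k$. Then $f\in F_k^\perp\cap G_l$, and
$$p_l(x)\le\|g\|p_k(x)+f(x)\le(1+\delta_k)H_{k,l}(p_k(x),T_kx).$$

### Step 2. The norms of the superspace

Put
$$A_k=\frac1m\sum_{l=k}^{k+m-1}H_{k,l}, \tag{10}$$
$$N_k(s,z)=\inf_{r\ge0}\Big[\max\{|s|,A_k(r,z)\}+\frac{H_k(r,z)-r}{m}\Big]. \tag{11}$$
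The bracket is nonnegative, sublinear in $(s,z,r)$, and even in $s$ and in $z$. Also $N_k(s,0)=|s|$. Thus $N_k$ is an admissible seminorm. We claim that
$$H_k(s,z/m)\le N_k(s,z)\le H_k(s,2z)\qquad(s\ge0). \tag{12}$$

Taking $r=s$, and using $A_k\le H_k$ and convexity, gives
$$N_k(s,z)\le s+2\big(H_k(s,z)-s\big)\le H_k(s,2z).$$
For the other inequality, let $r\ge0$ and $r'=\max\{r,s\}$. Since $A_k(r,z)\ge r$, the bracket in (11) is at least
$$r'+\frac{H_k(r',z)-r'}m\ge\Big(1-\frac1m\Big)s+\frac1mH_k(s,z)\ge H_k(s,z/m).$$
This proves (12). In particular $N_k$ is a norm. Let $Z=\Lambda(N_k)$.

### Step 3. The embedding

Fix $x$ with $\|x\|=1$, and abbreviate $p_k=p_k(x)$, $q_k=q_k(x)$ and $z=T_kx$. Note that $q_{k+1}=q_k+(p_{k+m}-p_k)/m$. We claim that
$$q_{k+1}-\delta_k\le N_k(q_k,z)\le q_{k+1}+\frac{p_k-p_{k-1}}m+2\delta_k. \tag{13}$$

For the upper bound take $r=p_{k-1}$ in (11). By (8), the bracket is at most
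$$q_k+\delta_k+\frac{p_{k+m}+\delta_k-p_{k-1}}m.$$

For the lower bound there are two cases. If $r\le p_k$, then (9) gives
$$H_k(r,z)-r\ge H_k(p_k,z)-p_k\ge p_{k+m}-p_k-\delta_k,$$
so the bracket is at least $q_{k+1}-\delta_k$. If $r\ge p_k$, use $H_{k,k}(r,z)\ge r$ and (9). The bracket is then at least
$$A_k(r,z)+\frac{H_k(r,z)-r}m\ge\frac1m\sum_{l=k+1}^{k+m}H_{k,l}(r,z)\ge q_{k+1}-\delta_k.$$
This proves (13).

Let $r_0=0$ and $r_k=N_k(r_{k-1},T_kx)$. Since $N_k$ is 1-Lipschitz in its first variable, (13) gives
$$|r_k-q_{k+1}|\le|r_{k-1}-q_k|+\frac{p_k-p_{k-1}}m+2\delta_k.$$
Since $r_0=q_1=0$, summing yields $|r_k-q_{k+1}|\le2/m$ for every $k$.

If $x\in\bigcup F_k$, the sequence $Tx=(T_kx)_k$ is finitely supported. We conclude that
$$(1-2/m)\|x\|\le\|Tx\|_Z\le(1+2/m)\|x\|.$$
By density, $T$ extends to $X$ with the same bounds. Its distortion is less than $1+\varepsilon$ when $m$ is large.

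### Step 4. $Z$ is shrinking and is a quotient of $X^{m+1}$

For $0\le i\le m$, let $Q_i$ be the projection of $Z$ onto the coordinates $k\equiv i\pmod{m+1}$. Define
$$S:X^{m+1}\to Z,\qquad S(x_0,\dots,x_m)=\sum_iQ_iTx_i.$$
A finitely supported functional on $Z$ is a sequence $f=(f_k)$ with $f_k\in W_k$, and
$$S^*f=\Big(\sum_{k\equiv i}f_k\Big)_{i=0}^m.$$
In each of these sums, $f_k$ lies in $F_k^\perp$ and all earlier terms lie in $G_{k-1}$. By Lemma 2(a) and (3), $\|\sum_{k\equiv i}f_k\|$ is uniformly equivalent to the norm obtained by iterating $L$ along the sequence $Q_i^*f$.

By Lemma 1, this iterated norm is the norm of $Q_i^*f$ in $\Lambda(H_k)^*$. By (12) and induction in (1), the norms of $\Lambda(H_k)$ and $Z$ are equivalent. Hence $S^*$ is bounded below on the closure $Z^\circ$ of the finitely supported functionals.

So $Z^\circ$ embeds in the separable dual space $(X^*)^{m+1}$, and therefore contains no copy of $c_0$. For any $f\in Z^*$, the coordinate expansion of $f$ is a weakly unconditionally Cauchy series in $Z^\circ$. By the Bessaga–Pełczyński theorem it converges in norm, necessarily to $f$.

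Thus $Z^\circ=Z^*$, and the decomposition is shrinking. Moreover, $S^*$ is bounded below on all of $Z^*$, so $S$ is onto. This proves (1)⇒(2).

### The remaining implications

(2)⇒(3) follows from Lemma 1 and (F2).

For (2)⇒(4), we show that every $\Lambda$-space embeds almost isometrically in $U$. Let $N$ be an admissible norm on $\mathbb R\oplus E$, with $\dim E<\infty$, and let $\eta>0$. By duality and compactness there are finitely many pairs $(a_\nu,f_\nu)$, with $a_\nu\in\mathbb Q\cap[0,1]$ and $f_\nu\in E^*$, such that
$$(1-\eta)N(r,x)\le\max_\nu\big(a_\nu|r|+|f_\nu(x)|\big)\le N(r,x).$$
Let $k$ be any sufficiently large common multiple of the denominators. Let $Jx$ be the matrix with entry $f_\nu(x)$ in position $(ka_\nu,\nu)$ and zeros elsewhere. Then
$$(1-\eta)N(r,x)\le N_k^U(r,Jx)\le N(r,x).$$
Do this for the successive norms of the given $\Lambda$-space, using increasing indices $k$ and errors $\eta$ with small sum. Zero coordinates do not affect (1), so (3) gives the embedding.

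Finally, each of (3) and (4) provides operators $T$ into spaces with (M) such that $\|x\|\le\|Tx\|\le(1+\varepsilon)\|x\|$. If $\|u\|=\|v\|$ and $(x_n)$ is weakly null, inequality (2) applied to $Tu$ and $(1+\varepsilon)Tv$ gives
$$\limsup\|u+x_n\|\le(1+\varepsilon)\limsup\|(1+\varepsilon)v+x_n\|.$$
Letting $\varepsilon\to0$ and exchanging $u$ and $v$ proves (M). ∎

**Remark.** The hypothesis on $\ell_1$ cannot be dropped. Every Schur space has (M). There is a separable Schur space with the Daugavet property [KaW], and such a space embeds in no space with an unconditional basis [KSSW]. So it embeds neither in $U$ nor in any Fenchel–Orlicz sum.

## 5. Proof of Theorem C

### Part 1

Combine Theorems A and B. The listed properties pass to finite powers and to quotients.

### Part 2

The space clearly has (M), and it contains $\ell_2(\ell_\infty^d)$ isometrically for every $d$. It therefore suffices to prove the following.

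**Proposition 3.** *If $\dim E_k\le n$ for all $k$, and $\ell_2(\ell_\infty^d)$ embeds in $h_{(\Phi_k)}$ with distortion $K$, then $d\le64K^2n$.*

*Proof.* A gliding hump argument and a rescaling give operators $T_j:\ell_\infty^d\to h_{(\Phi_k)}$ with disjoint finite supports such that
$$\Big(\sum\|v_j\|^2\Big)^{1/2}<\Big\|\sum T_jv_j\Big\|_\Phi<2K\Big(\sum\|v_j\|^2\Big)^{1/2}$$
for all nonzero finite sequences $(v_j)$.

Fix a free ultrafilter $\mathcal U$, and put $R(v)=\lim_{\mathcal U}\rho(T_jv)$. Taking $l$ of the $v_j$ equal to $v$ shows that $lR(v)\ge1$ if $l\|v\|^2\ge1$, and that $lR(v)\le1$ if $4K^2l\|v\|^2\le1$. Hence, with $\alpha=2K$,
$$\tfrac12\|v\|^2\le R(v)\le8K^2\|v\|^2\qquad(\|v\|\le1/\alpha).$$

Give $\mathbb N\times(0,\infty)$ the product $\mu$ of counting and Lebesgue measure. For $\omega=(k,s)$, the John ellipsoid of $\{\Phi_k\le s\}$ gives a Euclidean norm $|\cdot|_\omega$ on $E_k$, depending measurably on $s$, such that
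$$|x|_\omega>1\ \Longrightarrow\ \Phi_k(x)>s\ \Longrightarrow\ 2\sqrt n\,|x|_\omega>1.$$
Write $|v|_{j,\omega}=|(T_jv)_k|_\omega$ and $D_j(v)=\mu\{\omega:|v|_{j,\omega}>1\}$. Then $D_j(v)\le\rho(T_jv)\le D_j(2\sqrt n\,v)$. Therefore
$$\frac{\|v\|^2}{8n}\le\lim_{\mathcal U}D_j(v)\le8K^2\|v\|^2\qquad(\|v\|\le1/\alpha). \tag{14}$$

For $\beta>\alpha$, put $\tau_\beta(a)=\min\{(a^2-\alpha^2)_+,\ \beta^2-\alpha^2\}$. By Fubini's theorem,
$$\int\tau_\beta(|v|_{j,\omega})\,d\mu=\int_\alpha^\beta2\lambda D_j(v/\lambda)\,d\lambda. \tag{15}$$
For every Hilbertian seminorm $|\cdot|$ on $\mathbb R^d$ we have
$$\sum_{i=1}^d\tau_\beta(|e_i|)\le2^{-d}\sum_{\sigma\in\{\pm1\}^d}\tau_{2^d\beta}(|\sigma|). \tag{16}$$
Indeed, if some $|\sigma|$ exceeds $2^d\beta$, the right side is at least $d(\beta^2-\alpha^2)$. Otherwise, the parallelogram law gives
$$\sum_i(|e_i|^2-\alpha^2)_+\le\Big(\sum_i|e_i|^2-\alpha^2\Big)_+\le2^{-d}\sum_\sigma(|\sigma|^2-\alpha^2)_+.$$

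Apply (16) to $|\cdot|_{j,\omega}$, integrate, and take the limit along $\mathcal U$. The limit passes under the integral on the right of (15), because the functions $\lambda\mapsto D_j(v/\lambda)$ are monotone and uniformly bounded for $\mathcal U$-almost all $j$. Since $\|e_i\|=\|\sigma\|=1$, (14) gives
$$\frac d{8n}\log\frac\beta\alpha\le8K^2\log\frac{2^d\beta}\alpha.$$
Let $\beta\to\infty$. ∎

### Part 3

Suppose $X$ is complemented in a Fenchel–Orlicz sum not containing $\ell_1$. The decomposition of that sum is unconditional, hence shrinking. So $X^*$ is separable and has the approximation property. By Grothendieck's theorem, $X$ has the metric approximation property in every equivalent norm. Now apply Theorem A and (F2).

For the converse we use a standard convex blocking argument (compare [CK]). By (F2) and the approximation property, there are finite-rank operators $S_n$ with $S_n\to I$ and $S_n^*\to I$ strongly. Theorems A and B give an embedding $J$ of $X$ in a shrinking Fenchel–Orlicz sum $Z$. Let $\rho$ be its modular and $P_n$ its partial sum projections.

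The adjoints of $P_nJ-JS_n$ tend strongly to $0$. Hence this sequence is weakly null in $\mathcal K(X,Z)\subset C(B_{X^{**}}\times B_{Z^*})$. By Mazur's theorem there are successive convex blocks $\tilde P_n$ and $\tilde S_n$, with the same coefficients, such that $\|\tilde P_nJ-J\tilde S_n\|\le2^{-n}$. With $\tilde P_0=0$ and $\tilde S_0=0$, put
$$D_n=\tilde P_n-\tilde P_{n-1},\qquad C_n=J(\tilde S_n-\tilde S_{n-1})-D_nJ.$$
Then $\|C_n\|\le3\cdot2^{-n}$. Each $D_n$ is a finitely supported coordinate multiplier with values in $[0,1]$. The supports of $D_n$ and $D_{n'}$ are disjoint when $|n-n'|\ge2$.

On the finite-dimensional space $V_n=\{(D_nJx,C_nx):x\in X\}$, define the Young function
$$\Psi_n(d,c)=\rho(d)+2^n\|c\|^2.$$
The norm of $(d_n,c_n)_n$ in $h_{(\Psi_n)}$ is equivalent to
$$\Big\|\sum_{n\text{ even}}d_n\Big\|+\Big\|\sum_{n\text{ odd}}d_n\Big\|+\Big(\sum_n2^n\|c_n\|^2\Big)^{1/2}.$$
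So $h_{(\Psi_n)}$ embeds in $Z\oplus Z\oplus\ell_2(Z)$, which has separable dual. In particular it does not contain $\ell_1$.

The same formula shows that $x\mapsto(D_nJx,C_nx)_n$ maps $X$ boundedly into $h_{(\Psi_n)}$. It has the bounded left inverse $(d_n,c_n)_n\mapsto J^{-1}\sum_n(d_n+c_n)$. Thus $X$ is isomorphic to a complemented subspace of $h_{(\Psi_n)}$.

### Part 4

Stability means that $\lim_i\lim_j\|x_i+y_j\|=\lim_j\lim_i\|x_i+y_j\|$ for bounded sequences, whenever both sides exist. By part 1 we may regard $X$ as a subspace of a Fenchel–Orlicz sum, with the norm $\|\cdot\|_\Phi$.

Pass to weakly convergent subsequences, and write $x_i+y_j=u+x_i'+y_j'$ with $(x_i')$ and $(y_j')$ weakly null. It suffices to show that the two iterated limits along a free ultrafilter $\mathcal U$ agree. By approximation in the ambient sum, we may assume that all the vectors are finitely supported, and that the supports of $x_i'$ and $y_j'$ move to infinity.

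The modular is additive on disjoint vectors. Also, $\|z\|_\Phi\le t\max\{1,\rho(z/t)\}$, and $\|z\|_\Phi\ge t$ if $\rho(z/t)>1$. Hence both iterated limits equal
$$\inf\Big\{t>0:\ \rho(u/t)+\lim_{\mathcal U}\rho(x_i'/t)+\lim_{\mathcal U}\rho(y_j'/t)\le1\Big\}.$$
This completes the proof of Theorem C. ∎

## 6. Twisted sums

As in [ACK], let $\phi$ be an Orlicz function satisfying the $\Delta_2$ condition such that $\ell_\phi$ has nontrivial type. Let $\Omega:c_{00}\to c_{00}$ be *quasi-linear*, meaning that it is homogeneous and
$$\|\Omega(x+y)-\Omega x-\Omega y\|_\phi\le C(\|x\|_\phi+\|y\|_\phi).$$
The twisted sum $Z_\Omega$ is the completion of $c_{00}\times c_{00}=c_{00}(\mathbb R^2)$ under the quasi-norm $\|(x,y)\|_\Omega=\|x-\Omega y\|_\phi+\|y\|_\phi$.

The Kalton–Peck maps [KP] are given, for Lipschitz $\theta:\mathbb R\to\mathbb R$, by
$$(\Omega_\theta y)_k=y_k\,\theta\big(\log(\|y\|_\phi/|y_k|)\big),$$
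with value $0$ where $y_k=0$. Call $\Omega$ *symmetric* if $\|\Omega Sy-S\Omega y\|_\phi\le C\|y\|_\phi$, uniformly over all signed permutations $S$.

**Theorem D.** *The following are equivalent.*

*(a) There is a Lipschitz function $\theta$ and a constant $C$ with $\|\Omega y-\Omega_\theta y\|_\phi\le C\|y\|_\phi$ on $c_{00}$.*

*(b) There is a Young function $\Psi$ on $\mathbb R^2$ such that $\|\cdot\|_\Omega$ and $\|\cdot\|_\Psi$ are equivalent on $c_{00}(\mathbb R^2)$.*

*If $\Omega$ is symmetric, they are also equivalent to:*

*(c) $Z_\Omega$ is isomorphic to a Banach space with (M).*

For arbitrary $\Omega$, this answers the question in [ACK, Section 3] in the coordinatewise sense of their theorem. For symmetric $\Omega$, it answers the question up to arbitrary isomorphism.

*Proof.* (a)⇒(b) is [ACK, Theorem 3.2], and (b)⇒(c) follows from Theorem A.

**(b)⇒(a).** By Theorem A we may take $\Psi$ finite. Let $K$ be an equivalence constant in both directions. Choose an odd function $h$ such that $h(t)$ minimizes $s\mapsto\Psi(s/K,t/K)$, and apply it to sequences coordinatewise.

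If $\|y\|_\phi\le1$, then $\|(\Omega y,y)\|_\Psi\le K$. By minimality, $\|(h(y),y)\|_\Psi\le K$. Therefore
$$\|h(y)-\Omega y\|_\phi\le K^2\qquad(\|y\|_\phi\le1). \tag{17}$$

Let $1_n=e_1+\dots+e_n$ and $t_n=1/\|1_n\|_\phi$. Then $t_n\downarrow0$ and $t_{n+1}\ge t_n/2$. Given $0<t\le t_1$ and $t/e\le s\le t$, choose $n$ with $t\le t_n\le2t$. Apply (17) to $t1_n$ and $s1_n$. Homogeneity of $\Omega$ gives
$$\Big|\frac{h(t)}t-\frac{h(s)}s\Big|\le K^2t_n\Big(\frac1t+\frac1s\Big)\le2(1+e)K^2.$$
So the function $u\mapsto e^uh(e^{-u})$ has uniformly bounded oscillation on unit intervals in $[u_0,\infty)$, where $u_0=-\log t_1$.

Interpolate this function linearly at $u_0,u_0+1,\dots$, and extend it by a constant to the left. The resulting $\theta$ is Lipschitz, and
$$|h(t)-t\,\theta(\log(1/|t|))|\le C|t|\qquad(0<|t|\le t_1).$$
Together with (17), this proves (a) for $\|y\|_\phi=1$, and hence for all $y$.

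**(c)⇒(b) for symmetric $\Omega$.** We adapt Kalton's argument for weakly null sequences [K1]. Let $|\cdot|$ be an equivalent norm with (M). Signed permutations act uniformly boundedly on $Z_\Omega$. The space is reflexive, since reflexivity is a three-space property. Hence, for $0\ne v\in\mathbb R^2$, the sequence $(ve_k)_k$ is seminormalized and unconditional, and so is weakly null.

By (M) and the Arzelà–Ascoli theorem, there are a subsequence and an admissible norm $N$ on $\mathbb R\oplus\mathbb R^2$ such that, along the subsequence,
$$|z+ve_k|\to N(|z|,v)\qquad(z\in Z_\Omega,\ v\in\mathbb R^2).$$
The convergence is uniform on compact sets. Choose $k_1<k_2<\cdots$ so that
$$\big||z+ve_{k_j}|-N(|z|,v)\big|\le2^{-j}N(|z|,v)$$
for all $v$ and all $z$ supported in $\{k_1,\dots,k_{j-1}\}$.

By (3), $|\sum v_je_{k_j}|$ is equivalent to $\|(v_j)\|_{\Lambda(N)}$. By symmetry, so is $|\sum v_je_j|$. Theorem A now gives (b), with $\Psi=N(1,\cdot)-1$. ∎

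**Example.** *There is a twisted Hilbert space with a symmetric two-dimensional decomposition that has no equivalent norm with (M), and hence embeds in no Fenchel–Orlicz sum.*

We use a version of Kalton's rank centralizer [K2] on $\ell_2$. On the support of $y$, put
$$r_y(k)=\#\{j:|y_j|\ge|y_k|\},\qquad(\Omega y)_k=y_k\log r_y(k).$$
This map is homogeneous and commutes with signed permutations.

To check quasi-linearity, put $z=|x|+|y|$. Let $z^*$ be its decreasing rearrangement, and let $\pi$ be a permutation with $z_k=z^*_{\pi(k)}$. Suppose $|v|\le z$, and put $\nu(k)=\min\{r_v(k),\pi(k)\}$ on the support of $v$. At most $2n$ indices satisfy $\nu(k)\le n$. On the set $I_j$ where $j\le|\log_2(r_v/\pi)|<j+1$, we have $|v_k|\le z^*_{2^j\nu(k)}$. Hence
$$\sum_{k\in I_j}|v_k|^2\le2\sum_n(z^*_{2^jn})^2\le2^{1-j}\|z\|_2^2.$$
It follows that $\|\Omega v-v\log\pi\|_2\le C\|z\|_2$. Taking $v=x$, $y$ and $x+y$ proves quasi-linearity.

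Suppose (a) held. Testing on $n^{-1/2}1_n$ gives $\theta(u)=2u+O(1)$ for $u\ge0$. Now let $\lambda_n=\sum_{k\le n}1/k$, and let $y$ be the unit vector with $y_k=(k\lambda_n)^{-1/2}$ for $k\le n$. Then
$$\|\Omega_\theta y-\Omega y\|_2=\log\lambda_n+O(1),$$
which is unbounded. So (a) fails, and by Theorem D so does (c).
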